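\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tcolorbox}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{A Short Analysis of Decentralized
\texorpdfstring{$(\Delta+1)$}{(Delta+1)}-Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Color an $n$-vertex graph of maximum degree $\Delta$ with $\Delta+1$ colors.
  As long as some vertices share their color with a neighbor, pick one of them
  at random and give it a new random color. Bertschinger et al.\ [ESA'20] proved
  that this process ends after $O(n\log\Delta)$ steps in expectation, as
  conjectured by Chakrabarty and de~Supinski [SOSA'20]. We give a much shorter
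  proof, which amounts to adding up three counting inequalities. It yields the
  bound $8n\ln(\Delta+1)$ for a random initial coloring and $16n\ln(\Delta+1)$
  for an arbitrary one.
\end{abstract}

\section{Introduction}

In a graph of maximum degree $\Delta$, the neighbors of a vertex can never use
up $\Delta+1$ colors. A proper $(\Delta+1)$-coloring is therefore easy to find
greedily, provided that each vertex can see the colors around it.

Motivated by channel selection in wireless networks, Bhartia et
al.~\cite{bhartia} proposed an algorithm that needs far less information. A
vertex only has to know whether it is \emph{conflicted}, that is, whether some
neighbor has the same color as it does.

\begin{tcolorbox}[colback=black!15!white,
  title=\textsc{Decentralized Graph Coloring}]
  Start with independent, uniformly random colors from
  $\{1,\dotsc,\Delta+1\}$ on the vertices. Until the coloring is proper, repeat
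  the following \emph{recoloring step}:
  \begin{enumerate}
    \item pick a uniformly random conflicted vertex $v$;
    \item replace the color of $v$ by a uniformly random element of
      $\{1,\dotsc,\Delta+1\}$.
  \end{enumerate}
\end{tcolorbox}

For graphs on $n$ vertices, they bounded the expected number of steps by
$O(n\Delta)$. Chakrabarty and de~Supinski~\cite{chakrabarty} obtained
$O(n\log\Delta)$ for a variant in which the chosen vertex keeps drawing colors
until its conflict is resolved, and conjectured this bound for the algorithm
above. The conjecture was proved by Bertschinger, Lengler, Martinsson, Meier,
Steger, Truji\'c, and Welzl~\cite{bertschinger}, whose argument also covers
adversarial initial colorings. We give a simpler proof of their theorem, in the
following explicit form.

\begin{theorem}\label{thm:main}
  On every graph with $n$ vertices and maximum degree $\Delta\ge1$, the expected
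  number of recoloring steps is at most $8n\ln(\Delta+1)$. If the random initial
  coloring is replaced by an arbitrary one, it is at most $16n\ln(\Delta+1)$.
\end{theorem}

Only the constants can be improved: on disjoint copies of $K_{\Delta+1}$, each
copy behaves like a coupon collector, and $\Omega(n\log\Delta)$ steps are
needed~\cite{bertschinger,chakrabarty}.

The proof in~\cite{bertschinger}, which is the only earlier one we know of, uses
\emph{drift analysis}~\cite{lengler}. Its potential counts the monochromatic
edges, the isolated monochromatic edges, and the edges joining the latter to
properly colored vertices. The drift is estimated separately for monochromatic
components with two vertices and for larger ones. These estimates are combined
through further case distinctions, and a second phase with a different potential
removes the last conflicts.

We take the overall plan from~\cite{bertschinger}: add two correction terms to
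the number of monochromatic edges, the second an edge count with weight of order
$1/\Delta$, and obtain the decisive gain from convexity. What is new is the
choice of the terms. We use the number of conflicted vertices and, with a
negative sign, the number of edges they span. The drift of each can be bounded
one vertex or one edge at a time, and the error terms cancel in the sum.
Components, isolated edges and the case distinctions thus disappear, and adding
a constant to the potential makes the second phase unnecessary.

Section~\ref{sec:proof} contains the whole proof, which relies only on the
inequalities of Cauchy--Schwarz and Jensen. In Section~\ref{sec:tail} we recover
the high-probability bound of~\cite{bertschinger} as well.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $G$ be the graph and put $q:=\Delta+1$. Given a coloring, we write $B$ for
its set of conflicted vertices and keep track of three numbers:
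\begin{itemize}
  \item $m$, the number of monochromatic edges;
  \item $b:=|B|$, the number of conflicted vertices;
  \item $e$, the number of edges of $G$, monochromatic or not, with both
    endpoints in $B$.
\end{itemize}

Fix a coloring $c$ that is not proper, so that $1\le b\le n$. A \emph{move} is a
pair $(v,a)\in B\times\{1,\dotsc,q\}$. It produces the coloring $c^{v,a}$ in
which $v$ has color $a$ and all other colors are as in $c$. A recoloring step
performs one of the $qb$ moves uniformly at random. Hence the \emph{drift} of a
function $f$ of the coloring, that is, its expected change in one step, equals
$\partial f/(qb)$, where
\[
  \partial f:=\sum_{(v,a)}\big(f(c^{v,a})-f(c)\big).
\]

Let $d_M(x)$ be the number of monochromatic edges at a vertex $x$, let $d_B(x)$
be the number of its neighbors in $B$, and let $h:=\sum_{x\notin B}d_B(x)$ be
the number of edges leaving $B$. Our estimates involve two error terms,
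\begin{equation}\label{eq:DK}
  D:=2m-b=\sum_{v\in B}\big(d_M(v)-1\big)\ge 0
  \qquad\text{and}\qquad
  K:=qb-h\ge b+2e.
\end{equation}
The last inequality holds because $h+2e=\sum_{v\in B}\deg(v)\le\Delta b$.

The first estimate is essentially the one behind the $O(n\Delta)$ bound
of~\cite{bhartia}, and it is also the starting point of~\cite{bertschinger}.

\begin{claim}\label{cl:m}
  $\partial m\le -qD-b$.
\end{claim}
\begin{proof}
  Each edge at a vertex $v\in B$ is monochromatic after exactly one of the $q$
  moves at $v$. Therefore
  \[
    \partial m=\sum_{v\in B}\big(\deg(v)-q\,d_M(v)\big)
    \le (q-1)b-2qm=-qD-b. \qedhere
  \]
\end{proof}

So $m$ falls quickly when $D$ is large. When $D$ is small, most conflicted
vertices have a single conflict, and we turn to $b$.

\begin{claim}\label{cl:b}
  $\partial b\le qD-K$.
\end{claim}
\begin{proof}
  A vertex $x\notin B$ enters $B$ under exactly $d_B(x)$ moves, namely those
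  that give one of its neighbors the color $c(x)$. A vertex $y$ with $d_M(y)=1$
  leaves $B$ under at least $q$ moves: $q-1$ moves change the color of its only
  neighbor of color $c(y)$, and at least one move gives $y$ a color that none of
  its neighbors has. By~\eqref{eq:DK} there are at least $b-D$ such vertices
  $y$. Thus $\partial b\le h-q(b-D)=qD-K$.
\end{proof}

This helps unless $K$ is small too, which means that almost $\Delta b$ edges
leave $B$. But a vertex outside $B$ with many neighbors in $B$ has many ways of
entering $B$, and it brings many edges along when it does. This makes $e$ grow.

\begin{claim}\label{cl:e}
  $\partial e\ge q^2b^2/n-4qK$.
\end{claim}
\begin{proof}
  For each $y\in B$ fix a neighbor $y^*$ of the same color. Then $y$ stays in
  $B$ under every move at a vertex other than $y$ and $y^*$. In particular, each
  of the $e$ edges inside $B$ is lost under at most $4q$ moves.

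  Now take an edge $xy$ with $x\notin B$ and $y\in B$. There are at least
  $d_B(x)-1$ moves $(v,c(x))$ in which $v\in B$ is a neighbor of $x$ other than
  $y^*$. Each of them puts $x$ into $B$ and keeps $y$ there (if $v=y$, because
  $xy$ becomes monochromatic), so it gains the edge $xy$. Summing over all edges
  and applying the Cauchy--Schwarz inequality gives
  \[
    \partial e\ge\sum_{x\notin B}d_B(x)\big(d_B(x)-1\big)-4qe
    \ge\frac{h^2}{n}-(h+4qe).
  \]
  Finally, $h^2/n=(qb-K)^2/n\ge q^2b^2/n-2qK$ since $b\le n$, and
  $h+4qe\le q(b+4e)\le 2qK$ by~\eqref{eq:DK}.
\end{proof}

The three claims suggest the weights to use. For any coloring, define
\[
  \Phi:=2m+b-\frac{e}{4q}
  \qquad\text{and}\qquad
  X:=1+\frac{q\,\Phi}{16n}.
\]
Since $e\le\Delta b/2$, we have $0\le\Phi\le 2m+b$, and in particular $X\ge1$.

\begin{claim}\label{cl:drift}
  At every coloring that is not proper, the drift of $X$ is at most $-X/(8n)$.
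\end{claim}
\begin{proof}
  By Claims~\ref{cl:m}, \ref{cl:b} and~\ref{cl:e},
  \[
    \partial\Phi\le(-2qD-2b)+(qD-K)+\Big(K-\frac{qb^2}{4n}\Big)
    =-qD-\frac{qb^2}{4n}-2b.
  \]
  Using $b\le n$, $D\ge0$ and $D+2b=2m+b\ge\Phi$, we see that the drift of
  $\Phi$ is
  \[
    \frac{\partial\Phi}{qb}\le-\frac{D}{b}-\frac{b}{4n}-\frac{2}{q}
    \le-\frac{D+2b}{8n}-\frac{2}{q}
    \le-\frac{1}{8n}\Big(\Phi+\frac{16n}{q}\Big).
  \]
  Multiplying by $q/(16n)$ gives the claim.
\end{proof}

What remains is the standard argument for multiplicative
drift~\cite{doerr-mult,lengler}, which we include in full.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $T$ be the number of recoloring steps, let $c_t$ be the coloring after
  $\min\{t,T\}$ steps, and let $X_t:=X(c_t)$. If $c_t$ is not proper, then the
  inequality $\ln z\le z-1$ and Claim~\ref{cl:drift} give
  \begin{equation}\label{eq:log}
    \E[\ln X_{t+1}-\ln X_t\mid c_t]
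    \le\frac{\E[X_{t+1}-X_t\mid c_t]}{X_t}\le-\frac{1}{8n}.
  \end{equation}
  If $c_t$ is proper, then $X_{t+1}=X_t$. Hence
  $\Pr[T>t]\le 8n\,(\E[\ln X_t]-\E[\ln X_{t+1}])$ for all $t\ge0$. We sum over
  $t$, use $\ln X_t\ge0$, and apply Jensen's inequality to obtain
  \[
    \E[T]\le 8n\,\E[\ln X_0]\le 8n\ln\E[X_0].
  \]
  Every coloring satisfies $\Phi\le 2m+b\le qn$, so $X_0\le1+q^2/16\le q^2$ and
  $\E[T]\le16n\ln q$. For a uniformly random coloring we have
  $\E[\Phi]\le4\E[m]\le 2n\Delta/q$, so $\E[X_0]\le1+\Delta/8\le q$ and
  $\E[T]\le8n\ln q$.
\end{proof}

\section{Tail Bounds}\label{sec:tail}

It is also shown in~\cite{bertschinger} that $O(n\log\Delta)$ steps suffice with
high probability. We derive this from Claim~\ref{cl:drift} by the same two
methods: the multiplicative drift tail bound~\cite{doerr-tail} for large
$\Delta$, and concentration of the logarithm of the potential for small
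$\Delta$. For the second we use Azuma's inequality in the following form (see,
e.g.,~\cite{wormald}). If $(Z_s)_{s\ge0}$ is a supermartingale with
$|Z_{s+1}-Z_s|\le\gamma$ for all $s$, then
$\Pr[Z_t-Z_0\ge\lambda]\le\exp(-\lambda^2/(2t\gamma^2))$ for all $t\ge1$ and
$\lambda>0$.

\begin{proposition}
  For every initial coloring,
  \[
    \Pr\big[T>\lceil32n\ln q\rceil\big]
    \le\min\big\{q^{-2},\,q^{-n/(4q^4)}\big\}.
  \]
  The right-hand side tends to $0$ as $n\to\infty$, uniformly in $\Delta\ge1$.
\end{proposition}
\begin{proof}
  Put $t:=\lceil32n\ln q\rceil$. Let $Y_s:=X_s$ if $T>s$, and $Y_s:=0$
  otherwise. Claim~\ref{cl:drift} implies
  $\E[Y_{s+1}]\le(1-1/(8n))\E[Y_s]$. Since $1\le X\le q^2$, we get
  \[
    \Pr[T>t]\le\E[Y_t]\le q^2\exp\big(-t/(8n)\big)\le q^{-2}.
  \]

  For the second bound, note that a move at $v$ can add to or remove from $B$
  only $v$ and its neighbors. It therefore changes $m$ and $b$ by at most $q$,
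  $e$ by at most $q^2$, and $\Phi$ by at most $4q$. So $X$ changes by at most
  $q^2/(4n)$, and as $X\ge1$, the same holds for $\ln X$. By~\eqref{eq:log},
  \[
    Z_s:=\ln X_s+\frac{\min\{s,T\}}{8n}
  \]
  is a supermartingale, and its increments are at most $\gamma:=q^2/(2n)$ in
  absolute value. If $T>t$, then $Z_t-Z_0\ge t/(8n)-2\ln q\ge t/(16n)$. By
  Azuma's inequality, this has probability at most
  $\exp(-t/(128q^4))\le q^{-n/(4q^4)}$.

  Finally, if $q\ge n^{1/5}$, the first bound is at most $n^{-2/5}$, and
  otherwise the second is at most $2^{-n^{1/5}/4}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bertschinger}
D.~Bertschinger, J.~Lengler, A.~Martinsson, R.~Meier, A.~Steger, M.~Truji\'c,
and E.~Welzl.
\newblock An optimal decentralized $(\Delta+1)$-coloring algorithm.
\newblock In \emph{28th Annual European Symposium on Algorithms (ESA 2020)},
LIPIcs 173, pages 17:1--17:12, 2020. arXiv:2002.05121.

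\bibitem{bhartia}
A.~Bhartia, D.~Chakrabarty, K.~Chintalapudi, L.~Qiu, B.~Radunovic, and
R.~Ramjee.
\newblock IQ-hopping: Distributed oblivious channel selection for wireless
networks.
\newblock In \emph{ACM International Symposium on Mobile Ad Hoc Networking and
Computing (MOBIHOC 2016)}, pages 81--90, 2016.

\bibitem{chakrabarty}
D.~Chakrabarty and P.~de~Supinski.
\newblock On a decentralized $(\Delta+1)$-graph coloring algorithm.
\newblock In \emph{Symposium on Simplicity in Algorithms (SOSA 2020)}, 2020.
arXiv:1910.13900.

\bibitem{doerr-tail}
B.~Doerr and L.~A. Goldberg.
\newblock Adaptive drift analysis.
\newblock \emph{Algorithmica}, 65(1):224--250, 2013.

\bibitem{doerr-mult}
B.~Doerr, D.~Johannsen, and C.~Winzen.
\newblock Multiplicative drift analysis.
\newblock \emph{Algorithmica}, 64(4):673--697, 2012.

\bibitem{lengler}
J.~Lengler.
\newblock Drift analysis.
\newblock In \emph{Theory of Evolutionary Computation}, pages 89--131.
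Springer, 2020.

\bibitem{wormald}
N.~C. Wormald.
\newblock The differential equation method for random graph processes and greedy
algorithms.
\newblock In \emph{Lectures on Approximation and Randomized Algorithms}, pages
73--155. PWN, Warsaw, 1999.

\end{thebibliography}

\end{document}
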